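# Universal exceptional entanglement transitions: from a single pair to interacting networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenstates of two coupled, unequally decaying qubits stay maximally entangled down to an exceptional point (EP), where their entanglement starts to fall with a kink. Does this transition survive in an interacting many-body system? Here we prove that it does, for any even number $N$ of resonant qubits sharing $N/2$ excitations. For almost all exchange couplings, Ising couplings and decay rates, all $\binom{N}{N/2}$ eigenstates reach the maximal $N$-qubit concurrence at a finite coupling strength. Each does so at an EP and with a kink, and each is genuinely $N$-partite entangled except at finitely many coupling strengths. We also solve a nearest-neighbor chain whose transition occurs at an EP of order $N^2/4+1$, with concurrence $\min(1,\eta)^{N^2/4}$ at rescaled coupling $\eta$. The known two-body law is the case $N=2$.

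---

Between quantum jumps, a decaying system evolves under a non-Hermitian (NH) Hamiltonian. Such a Hamiltonian can have exceptional points (EPs), at which several eigenstates merge into one. In a composite system the merging also affects entanglement. Han *et al.* [1] predicted and measured this effect for a qubit coupled to a lossy resonator. Both eigenstates have concurrence $\min(1,\eta)$, where $\eta$ is the coupling in units of its EP value. A plateau of maximal entanglement thus ends in a kink. They proposed that this transition is universal, but their derivations concern two-dimensional subspaces.

Related transitions appear in a two-site XY model [2] and in a pair of cat qubits [3]. Entangled eigenstates at third-order EPs have been studied for three modes sharing one excitation [4,5]. For more qubits, multipartite entanglement has been found at the EPs of particular spin models [6,7], including a collective model with a $\mathcal{PT}$-symmetric spectrum [6]. Recently, Yang *et al.* [8] derived the fractional-power response of multipartite entanglement near higher-order EPs. They showed that permutation symmetry limits the EP order of $N$ qubits to $N+1$. In their collective model, a genuinely entangled EP beyond fourth order required interactions beyond two-body terms. These works leave open whether the exact plateau and its kink occur in general interacting systems, and whether they extend to EPs of high order.

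We here answer both questions affirmatively. The mechanism is that local loss is invariant under the same spin flip that defines the concurrence. Using this, we prove that every eigenstate of a generic half-filled network undergoes the transition. We then give an exact solution in which two-body couplings produce a maximally entangled EP of order $N^2/4+1$. Finally, we show that a plateau can persist at a loss-to-coupling ratio independent of system size.

The model consists of an even number $N$ of qubits with equal frequencies and decay rates $\kappa_j$. Up to the constant $-i\sum_j\kappa_j/4$, the no-jump Hamiltonian is ($\hbar=1$)

$$
\mathcal H=\Omega H_0-i\Gamma,\qquad \Gamma=\frac14\sum_j\kappa_j\sigma_j^z, \tag{1}
$$

$$
H_0=\sum_{i<j}\left(J_{ij}\sigma_i^+\sigma_j^-+J_{ij}^*\sigma_i^-\sigma_j^++U_{ij}\sigma_i^z\sigma_j^z\right). \tag{2}
$$

Here $\sigma^+=|e\rangle\langle g|$, and $\Omega>0$ is the overall coupling strength. We work in the invariant subspace with $N/2$ excitations, of dimension $D=\binom N{N/2}$. No other excitation number allows all qubits to be maximally mixed. The model of Ref. [1] is equivalent to $N=2$.

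We quantify the entanglement of a normalized state by the $N$-qubit concurrence [9,10],

$$
\mathcal E=|\langle\Phi|\Theta\Phi\rangle|,\qquad \Theta=(\sigma^y)^{\otimes N}K, \tag{3}
$$

where $K$ is complex conjugation. This entanglement monotone lies between 0 and 1 and is the usual concurrence for $N=2$. By "maximally entangled" we mean $\mathcal E=1$. A product of Bell pairs also has $\mathcal E=1$, so we separately establish *genuine* $N$-partite entanglement, meaning that the state factorizes across no bipartition.

For Hermitian Hamiltonians commuting with $\Theta$, nondegenerate eigenstates are known to have $\mathcal E=1$ [10]. Local loss preserves this symmetry, because $\Theta$ reverses the signs of both $\sigma_j^z$ and $i$. Hence $\Theta$ commutes with $\mathcal H$ for all couplings and decay rates, with no spatial symmetry required. Every right eigenstate, with energy $E$, obeys

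$$
\mathcal E^2+\frac{(\mathrm{Im}\,E)^2}{\|\Gamma\|^2}\le1, \tag{4}
$$

where $\|\Gamma\|\neq0$ is the operator norm in the subspace. The two-body law saturates this bound. For every simple (nondegenerate) eigenvalue,

$$
\mathrm{Im}\,E=0\iff\mathcal E=1\iff\text{every qubit is maximally mixed} \tag{5}
$$

(see Supplemental Material, Sec. S1).

Our main result is the universality of the transition. Let the $J_{ij}$ be supported on any connected graph, and allow Ising terms, however weak, between all pairs. *For all $(J,U,\kappa)$ outside a proper algebraic subset, which has measure zero, the following statements hold* (Secs. S2 and S3).

(i) *The spectrum is simple except at finitely many $\Omega$. Every degeneracy is a second-order EP with square-root splitting.*

(ii) *For small $\Omega$, no eigenstate has $\mathcal E=1$. For $\Omega>2\|\Gamma\|/g$, all $D$ eigenstates do. Here $g>0$ is the smallest level spacing of $H_0$.*

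(iii) *Eigenstates enter or leave the plateau $\mathcal E=1$ exactly at the EPs of real energy, and there are at least $D/2$ such EPs. On one side of each, the two merging eigenstates have $\mathcal E_\pm=1$. On the other side,*

$$
\mathcal E_\pm=1-\alpha\,|\Omega-\Omega_c|+O\!\left(|\Omega-\Omega_c|^{3/2}\right),\qquad 0<\alpha<\infty, \tag{6}
$$

*where $\Omega_c$ is the position of the EP.*

(iv) *Except at finitely many $\Omega$, every eigenstate is genuinely $N$-partite entangled.*

The factor 2 in (ii) cannot be lowered, since for $N=2$ it gives the exact EP, $\Omega=|\kappa_2-\kappa_1|/4$ at $J_{12}=1$. Although the eigenstates vary as $|\Omega-\Omega_c|^{1/2}$, this term cancels in the concurrence and leaves the kink of Eq. (6).

Special couplings make many eigenstates merge at once. Consider an open chain with only nearest-neighbor exchange and a uniform loss gradient $\kappa>0$,

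$$
J_{j,j+1}=\sqrt{j(N-j)},\qquad U_{ij}=0,\qquad \kappa_j=\kappa_1+(j-1)\kappa . \tag{7}
$$

These are the couplings of perfect state transfer [11]. With one excitation, the model is known to have an EP of order $N$ [12,13]. Combining systems or particles is also known to raise EP orders [14,15]. Here we determine the entanglement at half filling.

Set $\eta=4\Omega/\kappa$ and $p=N^2/4$. *For $\eta>1$, the chain has a complete basis of eigenstates with $\mathcal E=1$. At $\eta=1$, its largest Jordan block has size $p+1$. The eigenstates $|\Phi_\pm\rangle$ with energies $\pm(p\kappa/4)\sqrt{\eta^2-1}$ merge into the eigenvector of that block. They are genuinely $N$-partite entangled for every $\eta>0$, and*

$$
\mathcal E_\pm=\min(1,\eta)^{N^2/4} \tag{8}
$$

(Sec. S4). The derivative $d\mathcal E_\pm/d\eta$ therefore jumps from $N^2/4$ to 0. The corresponding jump is 1 for a single pair and $N/2$ for $N/2$ independent pairs. For $\eta\ge1$, the states $|\Phi_\pm\rangle$ change only by single-qubit phase rotations, so every entanglement measure is constant on the plateau.

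For $N\ge6$, the EP order exceeds the limit $N+1$ for permutation-symmetric qubits [8]. Four qubits with couplings $\Omega(\sqrt3,2,\sqrt3)$ already give a fifth-order EP without three-body terms. Its eigenstate is

$$
\tfrac14\left(|eegg\rangle-2i|egeg\rangle-\sqrt3\,|geeg\rangle-\sqrt3\,|egge\rangle+2i|gege\rangle+|ggee\rangle\right). \tag{9}
$$

The transition also shows in the dynamics. Starting from the product state $|e\cdots e\,g\cdots g\rangle$, the normalized no-jump state has

$$
\mathcal E_N(t)=\left[\mathcal E_2(t)\right]^{N^2/4}, \tag{10}
$$

where $\mathcal E_2(t)$ is the two-qubit concurrence for the same $\Omega$ and $\kappa$. For $\eta\le1$ it converges to Eq. (8). As noted in Ref. [1], the no-jump trajectory can be selected by keeping only outcomes with the initial excitation number. Its probability decays exponentially with time, at a rate that grows with $N$, so small chains are the realistic experimental target.

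In a generic network, the threshold in (ii) is large, because $g$ is at most the bandwidth divided by $D-1$. Individual eigenstates can reach the plateau much earlier. Group the qubits into pairs, each coupled with $J=1$. Expand the rest of $\mathcal H$ in Pauli strings, with the decay rates measured from their mean. For each pair, add the moduli of the coefficients of the strings acting on it, and let $w$ be the largest of these sums. *If*

$$
w\le\Omega/24, \tag{11}
$$

*then $\mathcal H$ has an eigenstate with exactly $\mathcal E=1$, for every even $N$ and every geometry* (Sec. S5).

The resonance condition cannot be dropped. For any Hermitian $H_0$ on the subspace, a complete eigenbasis with $\mathcal E=1$ exists only if $H_0$ commutes with $\Theta$ (Sec. S1). Unequal qubit frequencies violate this condition.

In conclusion, we have proved that the exceptional entanglement transition occurs for all eigenstates of generic resonant, half-filled qubit networks with local decay. The plateau is protected by the spin-flip symmetry, and it ends where that symmetry breaks at an EP. A nearest-neighbor chain carries the transition to an EP whose order and entanglement slope both grow quadratically with the number of qubits.

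---

# Supplemental Material

## S1. Entanglement of the eigenstates and the spin-flip symmetry

For even $N$, the antiunitary $\Theta$ satisfies $\Theta^2=1$ and $\Theta\sigma_j^\mu\Theta=-\sigma_j^\mu$ for $\mu=x,y,z$. It preserves the half-filled subspace. Since $H_0$ is a real combination of products of two Pauli operators, $\Theta$ commutes with $H_0$. It also commutes with $i\Gamma$. As for any antiunitary symmetry [16], $\Theta$ then maps an eigenstate of energy $E$ to one of energy $E^*$.

Let $O$ be Hermitian with $\Theta O\Theta=-O$, and let $\Phi$ be a unit vector. Then $\langle\Theta\Phi|O|\Theta\Phi\rangle=-\langle\Phi|O|\Phi\rangle$. The operator $|\Phi\rangle\langle\Phi|-|\Theta\Phi\rangle\langle\Theta\Phi|$ has trace norm $2\sqrt{1-\mathcal E^2}$. Taking its trace against $O$ gives

$$
|\langle\Phi|O|\Phi\rangle|\le\|O\|\sqrt{1-\mathcal E^2}. \tag{S1}
$$

An eigenstate has $\mathrm{Im}\,E=-\langle\Gamma\rangle$, so the choice $O=\Gamma$ yields Eq. (4).

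Equation (5) follows from three implications.

- If $E$ is real and simple, then $\Theta\Phi\propto\Phi$, so $\mathcal E=1$.
- If $\mathcal E=1$, Eq. (S1) gives $\langle\sigma_j^\mu\rangle=0$, so every qubit is maximally mixed.
- If every qubit is maximally mixed, then $\langle\Gamma\rangle=0$, so $E$ is real.

Finally, let $H_0$ be any Hermitian operator on the subspace, and suppose $\mathcal H$ has an eigenbasis with $\mathcal E=1$. Each basis vector can be rephased so that $\Theta\Phi=\Phi$, and its energy is real by Eq. (S1). Thus $\Theta\mathcal H=\mathcal H\Theta$ on a basis. Since $\Theta$ commutes with $i\Gamma$, it commutes with $H_0$. A detuning term $\sum_j\omega_j\sigma_j^z$ is odd under $\Theta$, and it vanishes on the subspace only if all $\omega_j$ are equal.

## S2. Degeneracies of a generic network

Define the homogeneous polynomial

$$
f(a,b,\lambda)=\det(\lambda-M),\qquad M=aH_0+b\Gamma .
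$$

The physical Hamiltonian corresponds to $(a,b)=(\Omega,-i)$. Subscripts on $f$ denote partial derivatives. We call $(J,U,\kappa)$ *regular* if, at every complex $(a,b,\lambda)\ne0$,

$$
f=f_\lambda=0\quad\Longrightarrow\quad f_{\lambda\lambda}\ne0\ \text{ and }\ (f_a,f_b)\ne(0,0). \tag{S2}
$$

We use the main theorem of elimination theory [17]: if homogeneous polynomials depend polynomially on parameters, the parameters for which they have a common nonzero complex root form an algebraic set. The nonregular parameters are a union of two such sets. To show that this union is proper, it suffices to find one regular point. For this purpose the $\kappa_j$ may have either sign.

We start from zero exchange and show that weak exchange turns every level crossing into an avoided one. Each avoided crossing then yields two simple branch points, as in the picture of Ref. [18].

*Zero exchange.* Label the basis states by $s\in\{\pm1\}^N$ with $\sum_js_j=0$. At $J=0$, the eigenvalues of $M$ are

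$$
\epsilon_s=aU(s)+b\Gamma(s),\qquad U(s)=\sum_{i<j}U_{ij}s_is_j,\qquad \Gamma(s)=\tfrac14\sum_j\kappa_js_j .
$$

Two levels $s\ne r$ cross at the real point

$$
(a_0,b_0)=\big(\Gamma(s)-\Gamma(r),\ U(r)-U(s)\big).
$$

For $q\ne s,r$, let $\Delta_q$ be the value of $\epsilon_s-\epsilon_q$ at this point. It is a polynomial in $(U,\kappa)$.

Call two configurations adjacent if they differ by one exchange along an edge of the graph. Because the graph is connected, any two configurations are joined by a path. Let $\ell$ be the distance from $s$ to $r$, and define

$$
A_{sr}=\sum_{s\to q_1\to\cdots\to q_{\ell-1}\to r}\ \prod_{k=1}^{\ell-1}\frac1{\Delta_{q_k}}, \tag{S3}
$$

where the sum runs over shortest paths. For $\ell=1$, $A_{sr}=1$.

None of $a_0$, $\Delta_q$ and $A_{sr}$ vanishes identically in $(U,\kappa)$. To see this, we give parameters that make them all positive for the given pair $s,r$. Put $y_j=s_jq_j$, and let $F$ be the set of sites where $s$ and $r$ differ.

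If $r=-s$, take $U(q)=\sum_{i<j}y_iy_j$ and $\Gamma(q)=y_1$. Then $(a_0,b_0)=(2,0)$, and $U$ is maximal exactly at $s$ and $r$.

Otherwise, pick $k\in F$ and $l\notin F$, and take

$$
U(q)=\sum_{i<j;\ i,j\in F}y_iy_j-\xi\,y_ky_l,\qquad \Gamma(q)=\sum_{j\notin F}y_j+\xi\,y_k .
$$

Then $(a_0,b_0)=(2\xi,2\xi)$. At $\xi=0$, the function $U+\Gamma$ is maximal exactly at $s$ and $r$. Choose $\xi>0$ small.

In both cases $a_0>0$ and all $\Delta_q>0$, so $A_{sr}>0$. There are finitely many of these rational functions. We can therefore fix one real $(U,\kappa)$ at which all of them are nonzero, for all pairs $s,r$ simultaneously. In particular, no three levels meet at a point.

*Weak exchange.* Now set $J_{ij}=\tau$ on every edge, with $\tau$ real, small and nonzero. Surround each crossing point on the complex projective line $(a:b)$ by a small open disc. The complement of the discs is compact, so the spectrum stays simple there for small $\tau$.

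Within a disc, write $(a,b)=(a_0,b_0+x)$. Each crossing pair of eigenvalues $\lambda_{1,2}$ remains separated from all the others. Near this pair,

$$
f=\left[(\lambda-m)^2-d/4\right]u,\qquad m=\tfrac12(\lambda_1+\lambda_2),\qquad d=(\lambda_1-\lambda_2)^2, \tag{S4}
$$

with $m,d,u$ analytic and $u\neq0$. At $\tau=0$ we have $d=a_0^2x^2$. By Rouché's theorem, $d$ has exactly two zeros in the disc, counted with multiplicity, and both tend to 0 as $\tau\to0$.

Neither zero is real. For real $x$ the matrix $M$ is Hermitian, so a real zero would give an eigenvalue $\lambda$ with a two-dimensional eigenspace. The $2\times2$ Schur complement of $\lambda-M$ onto $\{|s\rangle,|r\rangle\}$ would then vanish. But the Neumann series of its off-diagonal entry is a sum over paths from $s$ to $r$ through other configurations. As $\tau\to0$, this entry equals

$$
-(a_0\tau)^\ell\left[A_{sr}+o(1)\right]\ne0 .
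$$

Since $d$ is real on the real axis, its two zeros are distinct complex conjugates. Both are therefore simple. At either one, Eq. (S4) gives $f_{\lambda\lambda}=2u\ne0$ and $f_b=-d'u/4\ne0$. This proves (S2) for the chosen parameters, so the nonregular set is a proper algebraic subset.

## S3. Exceptional entanglement transitions in a generic network

We now derive (i)–(iv) for any regular parameters. Condition (S2) implies that the gradient of $f$ is nonzero on the projective curve $f=0$. Each first derivative of a determinant is linear in the adjugate matrix. Hence $\mathrm{adj}(\lambda-M)\ne0$, and every eigenspace of $M$ is one-dimensional. In particular, the Hermitian operators $H_0$ and $\Gamma$ have simple spectra.

*Statement (i).* The discriminant of the characteristic polynomial of $\mathcal H$ is a polynomial in $\Omega$. It is nonzero at $\Omega=0$, so it has finitely many roots.

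By (S2), a multiple eigenvalue $E_c$ at $\Omega_c$ is exactly double. Having one eigenvector, it is a second-order EP. Euler's identity gives $\Omega_cf_a-if_b=0$ there, so (S2) forces $f_a\ne0$. The factorization (S4), now in the variable $\Omega$, shows that $d(\Omega)=(E_+-E_-)^2$ has a simple zero at $\Omega_c$. This is the square-root splitting.

*Statement (ii).* Since $\Gamma(-s)=-\Gamma(s)$ and $\Gamma$ has a simple spectrum, no $\Gamma(s)$ vanishes. All energies are therefore nonreal for small $\Omega$, and Eq. (4) gives $\mathcal E<1$.

For large $\Omega$ we use a standard reality argument [19]. For $0\le\nu\le1$, the spectrum of $\Omega H_0-i\nu\Gamma$ lies in the closed discs of radius $\|\Gamma\|$ about the eigenvalues of $\Omega H_0$. These discs are disjoint if $\Omega g>2\|\Gamma\|$. By continuity in $\nu$, each then contains exactly one eigenvalue of $\mathcal H$. Conjugation symmetry makes that eigenvalue real, and Eq. (5) gives $\mathcal E=1$.

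*Statement (iii).* A simple real eigenvalue stays real under small changes of $\Omega$, again by conjugation symmetry. A level can thus reach or leave the real axis only at an EP with real $E_c$.

Near such an EP, the pair $\{E_+,E_-\}$ is closed under conjugation, so $m$ and $d$ are real. By (i), $d$ changes sign at $\Omega_c$. Where $d>0$, both energies are real and simple, and $\mathcal E_\pm=1$. Where $d<0$, they are nonreal conjugates. Each such EP changes the number of real levels by two. By (ii) this number goes from 0 to $D$, so there are at least $D/2$ of them.

To find the slope, put $\delta=\Omega-\Omega_c$ and $B=\mathcal H(\Omega_c)-E_c$. Choose a Jordan chain with

$$
B\Phi_0=0,\qquad B\chi=\Phi_0,\qquad \|\Phi_0\|=1,\qquad \chi\perp\Phi_0 .
$$

The eigenvalue equation reads

$$
B\Phi_\pm=(E_\pm-E_c)\Phi_\pm-\delta H_0\Phi_\pm .
$$

Its right side is $O(|\delta|^{1/2})\|\Phi_\pm\|$, and $B$ is injective on $\Phi_0^\perp$. We may therefore normalize $\langle\Phi_0|\Phi_\pm\rangle=1$, which gives $\Phi_\pm=\Phi_0+O(|\delta|^{1/2})$. Substituting this back yields

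$$
\Phi_\pm=\Phi_0+(E_\pm-E_c)\chi+O(\delta).
$$

Where $d<0$, we have $\Theta\Phi_\pm\propto\Phi_\mp$. Hence

$$
1-\mathcal E_\pm^2=1-\frac{|\langle\Phi_+|\Phi_-\rangle|^2}{\|\Phi_+\|^2\|\Phi_-\|^2}=|E_+-E_-|^2\|\chi\|^2+O(|\delta|^{3/2}).
$$

This is Eq. (6), with

$$
\alpha=\tfrac12\,|d'(\Omega_c)|\,\|\chi\|^2>0 . \tag{S5}
$$

For $N=2$, with $J_{12}=1$ and $\kappa=\kappa_2-\kappa_1>0$, one has $d'=2\kappa$ and $\|\chi\|=2/\kappa$. Then $\alpha=4/\kappa$, in agreement with Ref. [1].

*Statement (iv).* The polynomial $f$ is irreducible. Otherwise two of its factors would have a common projective zero by Bézout's theorem [17], and the gradient of $f$ would vanish there.

Each diagonal entry $\langle s|\mathrm{adj}(\lambda-M)|s\rangle$ is a nonzero homogeneous polynomial of degree $D-1$, so it shares no factor with $f$. By Bézout's theorem it has finitely many zeros on the curve $f=0$. On that curve, the columns of the adjugate are multiples of the eigenvector. Thus, outside a finite set of $\Omega$, every eigenstate has nonzero amplitude on every half-filled configuration.

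A state with this property is genuinely $N$-partite entangled. Indeed, if a state of definite total excitation number factorizes across a bipartition, each part has a definite excitation number. But for every bipartition there are two half-filled configurations that differ by moving one excitation across it.

## S4. Eigenstates and evolved state of the chain

For the couplings (7), define

$$
L_+=\sum_{j=1}^{N-1}\sqrt{j(N-j)}\,\sigma_j^+\sigma_{j+1}^-,\qquad L_-=L_+^\dagger,\qquad L_z=\frac14\sum_{j=1}^N(N+1-2j)\sigma_j^z .
$$

A term of $L_+$ commutes with a term of $L_-$ unless they lie on the same bond. Therefore

$$
[L_+,L_-]=\tfrac12\sum_jj(N-j)(\sigma_j^z-\sigma_{j+1}^z)=2L_z .
$$

Also $[L_z,L_\pm]=\pm L_\pm$, so these are angular momentum operators. At half filling $\sum_j\sigma_j^z=0$, which gives $\Gamma=-\kappa L_z/2$ and

$$
\mathcal H=\frac\kappa4\left[\eta(L_++L_-)+2iL_z\right]. \tag{S6}
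$$

The largest eigenvalue of $L_z$ is $N^2/8=p/2$, attained only by $|\mathrm{top}\rangle=|e\cdots e\,g\cdots g\rangle$. The subspace thus splits into spin multiplets, and the largest spin, $p/2$, occurs once.

A multiplet of spin $S$ is isomorphic to the symmetric subspace of $2S$ auxiliary spins $1/2$. On it, $\mathcal H$ acts as a sum of copies of

$$
h=\frac\kappa4\begin{pmatrix}i&\eta\\ \eta&-i\end{pmatrix},
$$

which is the $N=2$ Hamiltonian. The eigenvalues of $h$ are $\pm(\kappa/4)\sqrt{\eta^2-1}$, with eigenvectors

$$
\phi_\pm=(1,z_\pm)^T,\qquad z_\pm=\frac{\pm\sqrt{\eta^2-1}-i}{\eta}.
$$

For $\eta\ne1$, it follows that $\mathcal H$ is diagonalizable. Its energies on a multiplet are $(n\kappa/2)\sqrt{\eta^2-1}$ with $n=-S,\dots,S$. The levels $n=\pm p/2$ are simple, with eigenstates $\Phi_\pm\propto\phi_\pm^{\otimes p}$.

For $\eta>1$, all energies are real, so $\Theta$ preserves each eigenspace. Each eigenspace is spanned by the $\Theta$-fixed vectors $v+\Theta v$ and $i(v-\Theta v)$. This gives a complete eigenbasis with $\mathcal E=1$.

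At $\eta=1$, $h$ is nonzero and nilpotent. On each multiplet, $\mathcal H$ is then similar to a nonzero multiple of $L_+$, which is one Jordan block of size $2S+1$. The largest block has size $p+1$ and eigenvector $[(1,-i)^T]^{\otimes p}$.

To compute the concurrence, note that $\Theta L_\pm\Theta=L_\mp$ and $\Theta L_z\Theta=-L_z$. Hence $\Theta$ preserves the largest multiplet. The antiunitary $\theta^{\otimes p}$, where $\theta(\phi_1,\phi_2)=(\phi_2^*,\phi_1^*)$, obeys the same relations. By Schur's lemma the two agree on this multiplet up to a phase. For every $\phi\neq0$,

$$
\mathcal E\left(\phi^{\otimes p}\right)=\left(\frac{2|\phi_1\phi_2|}{|\phi_1|^2+|\phi_2|^2}\right)^{p}. \tag{S7}
$$

For $\eta\ge1$, $|z_\pm|=1$ and the bracket equals 1. For $\eta<1$, $|z_\pm|=(1\mp\sqrt{1-\eta^2})/\eta$ and the bracket equals $\eta$. This proves Eq. (8).

The state $|\mathrm{top}\rangle$ evolves into $[e^{-iht}(1,0)^T]^{\otimes p}$, so Eq. (S7) also proves Eq. (10). For $0<\eta\le1$, the vector $(1,0)^T$ is not an eigenvector of $h$. Its direction therefore converges to the least damped eigenvector, or to the only one at $\eta=1$.

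In terms of the physical qubits,

$$
|\Phi_\pm\rangle\propto e^{z_\pm L_-}|\mathrm{top}\rangle . \tag{S8}
$$

Every half-filled configuration is reached from $|\mathrm{top}\rangle$ by a definite number $k$ of rightward hops. Its amplitude is $z_\pm^k$ times a positive number, and $z_\pm\ne0$. The criterion at the end of Sec. S3 then gives genuine $N$-partite entanglement, including at the EP. Setting $N=4$ and $z_\pm=-i$ gives Eq. (9).

For $\eta\ge1$, write $z_\pm=e^{i\varphi_\pm}$. Then $|\Phi_\pm\rangle\propto e^{-i\varphi_\pm L_z}e^{L_-}|\mathrm{top}\rangle$, and $e^{-i\varphi_\pm L_z}$ is a product of single-qubit phase rotations.

## S5. Size-independent plateau in a network of coupled pairs

We adapt the fixed-point method of Refs. [20,21]. On the full Hilbert space, write $\mathcal H=H_{\rm p}+V$. Here $H_{\rm p}$ is the exchange of strength $\Omega$ within the pairs. In $V$ the decay rates are measured from their mean, which changes nothing at half filling.

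Each pair has a singlet ground state $|0\rangle$, and its other three Bell states lie at least $\Omega$ higher. Choose the phases of the Bell states so that they are fixed by the two-qubit spin flip. In their product basis, $\Theta$ is complex conjugation.

Write $V=\sum_Pv_PP$, where $v_P$ is real and $P$ is $\sigma_i^\mu\sigma_j^{\mu'}$ or $i\sigma_j^z$. Each $P$ permutes the basis states up to phases and commutes with $\Theta$. It is therefore a real signed permutation matrix. It acts on a set $X_P$ of at most two pairs, and $w=\max_u\sum_{P:\,u\in X_P}|v_P|$, where $u$ runs over the pairs.

Let $R$ label a basis state other than the all-singlet state $|\mathbf 0\rangle$. We also write $R$ for its set of excited pairs. Its excitation energy satisfies $\epsilon_R\ge\Omega|R|$. The operators $T_R=\prod_{u\in R}|R_u\rangle\langle0|_u$ commute with one another, and $[H_{\rm p},T_R]=\epsilon_RT_R$. With $T=\sum_Rc_RT_R$, the vector $e^T|\mathbf 0\rangle$ is therefore an eigenvector of $\mathcal H$ whenever

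$$
c_R=G_R(c):=-\epsilon_R^{-1}\langle R|e^{-T}Ve^{T}|\mathbf 0\rangle\quad\text{for all }R. \tag{S9}
$$

We solve this for real $c$, using the norm $\|c\|=\max_u\sum_{R\ni u}|c_R|$.

The commutator expansion gives $G(c)=\sum_{k\ge0}G^{(k)}(c,\dots,c)/k!$. The $k$-linear map $G^{(k)}$ is built from the vectors

$$
[\cdots[P,T_{R_1}],\dots,T_{R_k}]\,|\mathbf 0\rangle .
$$

Such a vector vanishes unless every $R_i$ meets $X_P$. It is a sum of at most $2^k$ signed basis states $|R\rangle$, each satisfying

$$
R_i\setminus X_P\ \subseteq\ R\ \subseteq\ X_P\cup R_1\cup\dots\cup R_k .
$$

For nonempty $R$ this implies $|R|\ge\max(1,|R_i|-2)\ge|R_i|/3$.

Fix a pair $u$ and take arguments of unit norm. A contribution with $u\in R$ requires $u\in X_P$ or $u\in R_i$ for some $i$.

- Suppose $u\in X_P$. The sum over $P$ is at most $w$, each sum over an $R_i$ meeting $X_P$ is at most 2, and $\epsilon_R\ge\Omega$. These terms total at most $4^kw/\Omega$.
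- Suppose $u\in R_i$. The sum over $P$ meeting $R_i$ is at most $w|R_i|$, and $\epsilon_R\ge\Omega|R_i|/3$. The sum over $R_i\ni u$ is at most 1, and the other $k-1$ sums are at most 2 each. These terms total at most $\tfrac32\,4^kw/\Omega$ for each $i$.

Hence $\|G^{(k)}\|\le4^k(1+3k/2)\,w/\Omega$. On the ball $\|c\|\le\rho$, the map $G$ is bounded by

$$
\beta(\rho)=\frac w\Omega\,(1+6\rho)\,e^{4\rho},
$$

and its Lipschitz constant is at most $\beta'(\rho)$. For $w\le\Omega/24$ and $\rho=1/8$,

$$
\beta\le\frac{7\sqrt e}{96}<\frac18,\qquad \beta'\le\frac{13\sqrt e}{24}<1 .
$$

So $G$ is a contraction of the real ball, and Eq. (S9) has a real solution.

The eigenvector $e^T|\mathbf 0\rangle$ is then real in the Bell basis, that is, fixed by $\Theta$. The projector onto half filling commutes with $\mathcal H$ and with $\Theta$. It does not annihilate this vector, because $|\mathbf 0\rangle$ is half filled and $\langle\mathbf 0|e^T|\mathbf 0\rangle=1$. The projected vector is a $\Theta$-fixed eigenstate, so it has $\mathcal E=1$. This proves the statement accompanying Eq. (11).
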